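\documentclass{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\usepackage{amsmath,amssymb}
\usepackage[margin=3.5cm]{geometry}

\def\ww{w^{\circ}}
\def\wb{w^{\bullet}}

\title[Growth rates of corner polyhedra and Schnyder labelings]{A short proof of the growth rates of corner polyhedra and 3-connected Schnyder labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fusy, Narmanli and Schaeffer proved that the numbers $p_n$ of corner polyhedra and $s_n$ of 3-connected Schnyder labelings of size $n$ satisfy $p_n^{1/n}\to 9/2$ and $s_n^{1/n}\to 16/3$. We give an elementary proof that handles the two families together.

As in their work, the structures are encoded by weighted quadrant walks whose steps depend on the parity of the ordinate. We replace the probabilistic analysis of these walks by a counting argument. Walks returning to the diagonal are counted by an explicit product of binomial coefficients, and a reflection turns pairs of them into closed loops, which can be chained inside the quadrant. Besides basic facts on planar maps, we only use Stirling's formula and the bijection of Kenyon, Miller, Sheffield and Wilson.
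\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Corner polyhedra and rigid orthogonal surfaces are three-dimensional shapes assembled from flat pieces perpendicular to the coordinate axes. The former come from the work of Eppstein and Mumford~\cite{EM} on the graphs of orthogonal polyhedra, and the latter from Felsner's study of the order dimension of 3-polytopes~\cite{Fe01,Fe03}. Their combinatorial types are decorated planar maps: \emph{polyhedral orientations} in the first case and, up to a boundary condition, \emph{Schnyder labelings} in the second. Fusy, Narmanli and Schaeffer~\cite{FNS} showed that these two families have growth rates $9/2$ and $16/3$. The purpose of this article is to give a simpler proof of their theorem.

In Section~\ref{sec:models} we define the two families and compare them with weighted plane bipolar orientations. In Section~\ref{sec:walks} the bijection of Kenyon, Miller, Sheffield and Wilson~\cite{KMSW} turns these orientations into quadrant walks. In Section~\ref{sec:enum} we count the walks and obtain the growth rates, stated as Theorem~\ref{thm:main}. The two models go through the same argument, with the data listed in Figure~\ref{fig:table}.

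The encodings and the upper bounds are those of~\cite{FNS}. We prove all that we need of them, and no statement of~\cite{FNS} is assumed. The encodings take a shorter form here because a single acyclicity lemma serves both models, and because two injections are enough for Schnyder labelings. Upper bounds by projection on a line were also used, for homogeneous walks, by Johnson, Mishna and Yeats~\cite{JMY}.

The main difficulty is the lower bound. The available steps depend on the parity of the ordinate, so the results of Denisov and Wachtel~\cite{DW} do not apply directly. For each model, the proof in~\cite{FNS} defines a two-state random walk and solves a linear system for its trivariate generating function. It then checks that the dominant root has a vanishing gradient, and deduces exponential moment bounds that confine the walk to a box. We need none of these steps. The projection of the walk across the diagonal does not see the parity, and can be counted exactly. The displacement along the diagonal is cancelled by a reflection that exchanges the two parities. The idea of closing up two walks whose common endpoint is given by the pigeonhole principle goes back to Hammersley's work on self-avoiding polygons~\cite{Ha}.

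\begin{figure}[ht]
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
 & polyhedral model & Schnyder model\\\hline\hline
size of a walk & number of steps & number of SE steps\\\hline
starting point $(0,d)$ & $d=0$ & $d=2$\\\hline
face series $A(z)$ & $2z/(1-z)^2$ & $2z^2/(1-2z)$\\\hline
weight $b_m$ of the bridges & $2^m\binom{3m}{m}\binom{3m-1}{m}$ & $4^m\binom{4m}{m}\binom{2m-1}{m}$\\\hline
growth rate $\mu$ & $9/2$ & $16/3$\\\hline
\end{tabular}
\end{center}
\caption{The parameters of the two models.}
\label{fig:table}
\end{figure}

\section{The two models}\label{sec:models}

\subsection{Definitions}
A \emph{map} is a connected multigraph drawn in the plane without crossings, considered up to orientation-preserving homeomorphism. The unbounded face, and the vertices and edges on it, are called \emph{outer}; all others are \emph{inner}. A map is \emph{rooted} if a corner of the outer face is marked, and the vertex of this corner is the \emph{root}. When the edges are directed, a corner is \emph{extremal} if its two edges both enter or both leave its vertex.

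An \emph{Eulerian triangulation} is a rooted map with all faces of degree $3$ and all vertices of even degree. Its faces are properly colored light and dark, the outer one being light. Its vertices are properly colored with three colors, the outer ones being red, green, blue in clockwise order from the root. An orientation of its edges is \emph{polyhedral} if:
\begin{itemize}
\item[(PO1):] the outer triangle is directed clockwise, and its vertices carry no extremal corner;
\item[(PO2):] each inner vertex carries exactly two extremal corners, and no dark face contains one.
\end{itemize}
Let $p_n$ be the number of Eulerian triangulations with $n$ inner vertices equipped with a polyhedral orientation.

A \emph{$(6,4)$-dissection} is a rooted map bounded by a simple $6$-cycle, with all inner faces of degree $4$. Its vertices are properly colored black and white, the root being white. Going counterclockwise from the root, the outer vertices get the labels $R,G,B,R,G,B$. A \emph{Schnyder labeling} gives each inner edge one of the colors red, green, blue, so that:
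\begin{itemize}
\item[(SL1):] the inner edges at an outer vertex labeled $R$, $G$ or $B$ are all red, all green or all blue, respectively;
\item[(SL2):] turning clockwise around an inner vertex, one meets a non-empty interval of red edges, then one of green edges, then one of blue edges.
\end{itemize}
Let $s_n$ be the number of $(6,4)$-dissections with $n$ inner faces equipped with a Schnyder labeling. By Euler's relation, these dissections have $n+4$ vertices.

\subsection{Encoding by weighted plane bipolar orientations}
A \emph{plane bipolar orientation} is a map with an acyclic orientation that has a single source $S$ and a single sink $N$, both outer. These two vertices are the \emph{poles}. The following properties are standard~\cite{FOR}, \cite[Sec.~1.2]{KMSW}.
\begin{itemize}
\item[(B):] Around a non-pole vertex, the ingoing edges and the outgoing edges form two non-empty intervals.
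\item[(B'):] An inner face is bounded by two directed paths, its \emph{left side} and \emph{right side}, going from its \emph{bottom} vertex to its \emph{top} vertex. The outer face is bounded by two directed paths from $S$ to $N$, the \emph{left boundary} and the \emph{right boundary} of the map, which may touch.
\end{itemize}
An inner face has \emph{type} $(i,j)$ if its left side has $i+1$ edges and its right side has $j+1$ edges. We will recognize bipolar orientations with the following classical criterion.

\begin{lem}\label{lem:acyclic}
Let $X$ be a finite directed plane graph, not assumed connected, with two distinct outer vertices $S,N$. Suppose that $S$ is the only vertex without an ingoing edge, that $N$ is the only vertex without an outgoing edge, and that no inner face is the interior of a directed cycle. Then $X$ is a plane bipolar orientation.
\end{lem}
\begin{proof}
Suppose that $X$ has a directed cycle, and take one, $\gamma$, whose interior is minimal for inclusion. This interior is not a face and $X$ has no isolated vertex, so it contains an edge. No pole lies strictly inside $\gamma$, so this edge can be extended forwards and backwards until it closes a cycle or reaches $\gamma$ at both ends. In the second case we close it with an arc of $\gamma$. Either way we get a directed cycle with a smaller interior, a contradiction. Thus $X$ is acyclic. It is connected because every vertex can be reached from $S$.
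\end{proof}

Our bipolar orientations will be bipartite, with vertices colored black and white so that $N$ is white. An inner face of type $(i,j)$ then has $i+j$ even. We give it the \emph{weight} $\ww(i,j)$ if its top is white and $\wb(i,j)$ if its top is black, where
\begin{equation}\label{eq:sym}
\wb(i,j)=\ww(j,i)
\end{equation}
and $\ww$ depends on the model.
\begin{itemize}
\item \emph{Polyhedral model:} $\ww(i,j)=1$ if $j\geq 1$, and $\ww(i,j)=0$ otherwise.
\item \emph{Schnyder model:} with $\ell=\lceil i/2\rceil$ and $r=\lfloor j/2\rfloor$, we set $\ww(i,j)=\binom{\ell+r-2}{\ell-1}$ if $\ell,r\geq 1$, and $\ww(i,j)=0$ otherwise.
\end{itemize}
The weight of an orientation is the product of the weights of its inner faces. We let $e_n$ be the total weight of the bipartite plane bipolar orientations that have
\begin{itemize}
\item a left boundary of length $1$ and $n+1$ edges, in the polyhedral model;
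\item a left boundary of length $3$ and $n$ non-pole vertices, in the Schnyder model.
\end{itemize}
In both cases $S$ is black.

\begin{prop}\label{prop:poly}
In the polyhedral model, $p_n=e_n$ for $n\geq 1$.
\end{prop}
\begin{proof}
Erase the green vertices of an Eulerian triangulation $T$, and rename the blue and red vertices black and white. We get a bicolored map $X$ with a marked edge $\epsilon$, the blue--red outer edge of $T$. Followed from its black end $S$ to its white end $N$, the edge $\epsilon$ has the outer face on its left. This is the classical bijection between Eulerian triangulations and rooted bipartite maps; its inverse puts a green vertex in each face and joins it to all the corners of that face. Each edge of $X$, followed from black to white, has a dark triangle on its right, and each dark triangle arises once in this way. If $T$ has $n$ inner vertices, then it has $2n+2$ faces, so $X$ has $n+1$ edges.

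Each edge of $T$ lies in exactly one dark triangle. Hence the orientations of $T$ with no extremal corner in a dark face, that is, those where every dark triangle is a directed cycle, correspond to arbitrary orientations of $X$. Give a dark triangle the sign $+$ if it is clockwise, which means that its edge in $X$ is directed from black to white, and the sign $-$ otherwise. A light corner is extremal exactly when the two dark triangles next to it have opposite signs. So (PO1) and (PO2) say that the sign changes exactly twice around each inner vertex of $T$, and is always $+$ around each outer vertex. In terms of $X$, this reads as follows.
\begin{itemize}
\item[(i)] The vertex $S$ is a source, $N$ is a sink, and (B) holds at all other vertices.
\item[(ii)] Walk around a face $f$, keeping it on the right. For each edge traversed from black to white, record $+$ if it is traversed forwards and $-$ otherwise. The resulting cyclic word has exactly two sign changes if $f$ is inner, and has no $-$ if $f$ is outer.
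\end{itemize}
These conditions imply that $X$ is bipolar with poles $S,N$, by Lemma~\ref{lem:acyclic}.

Now let $X$ be any bipolar orientation with these poles. Then (i) holds, and the left boundary is the single edge $\epsilon$. Around the outer face, only $\epsilon$ is traversed backwards, and it is traversed from white to black, so no $-$ is recorded. Around an inner face of type $(i,j)$, we go up the left side, recording $+$ for each edge directed from black to white. We then go down the right side, recording $-$ for each edge directed from white to black. So (ii) says that both sides contribute. If the top is white, the left side always contributes, and the right side does exactly when $j\geq 1$. If the top is black, the condition is likewise $i\geq1$. Thus (ii) holds exactly when $X$ has weight $1$.
\end{proof}

We turn to Schnyder labelings. In a directed bicolored plane graph, color an edge red if it goes from black to white, and blue otherwise. At a vertex $v$ satisfying (B), call \emph{active} the corner that follows the red edges and precedes the blue ones in clockwise order. After green edges are added, (SL2) holds at $v$ exactly when $v$ has at least one green edge and all of them lie in its active corner.

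The active corner is bounded by an ingoing and an outgoing edge. It lies to the right of this two-edge path if $v$ is black, and to the left if $v$ is white. In a bipolar orientation, the active corners of an inner face $f$ are therefore at the black vertices interior to its left side and at the white vertices interior to its right side. A \emph{filling} of $f$ is a subdivision of $f$ into quadrangles by non-crossing green chords, each with a black and a white end, such that the corners receiving chords are exactly the active ones.

\begin{lem}\label{lem:filling}
In the Schnyder model, the weight of an inner face is its number of fillings.
\end{lem}
\begin{proof}
Let $f$ have type $(i,j)$. List its black active corners $u_1,\ldots,u_\ell$ and its white active corners $v_1,\ldots,v_r$ from bottom to top. Then $(\ell,r)$ is $(\lceil i/2\rceil,\lfloor j/2\rfloor)$ if the top is white, and $(\lfloor i/2\rfloor,\lceil j/2\rceil)$ if it is black. In both cases $f$ has degree $2(\ell+r)+2$.

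If $\ell r=0$, no chord can be drawn. A filling would then require both $\ell=r=0$ and degree $4$, which is impossible.

If $\ell,r\geq1$, the chords $u_av_c$ of a filling, read from bottom to top, give a coordinatewise increasing sequence of pairs $(a,c)$ from $(1,1)$ to $(\ell,r)$. The region below $u_1v_1$ is always a quadrangle, since the bottom of $f$ is one edge away from one of $u_1,v_1$ and two edges away from the other. The same holds above $u_\ell v_r$. The region between consecutive chords $(a,c)$ and $(a',c')$ has degree $2+2(a'-a)+2(c'-c)$. Hence fillings correspond to paths from $(1,1)$ to $(\ell,r)$ with steps $(1,0)$ and $(0,1)$, and there are $\binom{\ell+r-2}{\ell-1}$ of these.
\end{proof}

\begin{prop}\label{prop:schnyder}
In the Schnyder model, $e_{n-2}\leq s_n\leq e_{n+8}$ for $n\geq 2$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:filling}, $e_n$ is the number of orientations in its definition, each equipped with a filling of every inner face. We call these \emph{filled orientations}, and give two injections.

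\smallskip
\emph{From orientations to labelings.} Let $X$ be a filled orientation with $n$ vertices, poles included. Add two paths of length $3$ from $S$ to $N$, one on each side of $X$. Root the new outer hexagon at $N$, so that the poles are labeled $R$, the left vertex $G$ is black and the right vertex $G$ is white. Draw green edges from the left $G$ to the white non-pole vertices of the left boundary of $X$, and from the right $G$ to the black non-pole vertices of the right boundary. This cuts the two new faces into quadrangles.

The corners of $X$ that have now received green edges are exactly the active ones, so (SL2) holds. So does (SL1), since the edges of $X$ at the poles are red and the vertices $B$ have no inner edge. We obtain a Schnyder labeling with $n+4$ vertices, from which $X$ and its fillings can be read. Hence $e_{n-2}\leq s_n$.

\smallskip
\emph{From labelings to orientations.} Take a Schnyder labeling with $n$ inner faces. We first frame it, so that every outer vertex has an inner edge. Identify red, green, blue (and $R,G,B$) with $0,1,2$ modulo $3$, and call the outer vertices $v_0,\ldots,v_5$ counterclockwise from the root. Surround them with a new hexagon $v'_0,\ldots,v'_5$, rooted at $v'_5$ so that $v'_i$ has label $i+1$. Add the edges $v_iv'_i$ with color $i+1$, and give $v_iv_{i+1}$ the color $i$. Clockwise around $v_i$ we see $v_iv'_i$, of color $i+1$, then $v_iv_{i-1}$, of color $i+2$, then the remaining edges, of color $i$. So the result is a Schnyder labeling $L$. It has $n+10$ vertices and determines the original labeling.

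Let $N$ be the root of $L$, and $S$ the opposite outer vertex. Direct both halves of the outer hexagon from $S$ to $N$, the red edges from black to white, and the blue edges from white to black. Let $X$ be the plane graph formed by all the vertices and the directed edges. By (SL1) and (SL2), $S$ is a source, $N$ is a sink, and all other vertices satisfy (B). Moreover, the corners of inner faces of $X$ that contain green edges are exactly the active ones. At inner vertices this is (SL2). At the two vertices $G$, the active corner is the inner one, and it contains a green edge thanks to the frame. At the two vertices $B$, it is the outer one.

Suppose that an inner face of $X$ is the interior of a directed cycle. Its active corners are then its black corners if the cycle is clockwise, and its white corners otherwise. So it contains a green edge whose two ends have the same color, which is absurd. By Lemma~\ref{lem:acyclic}, $X$ is a bipolar orientation. It has $n+8$ non-pole vertices and a left boundary of length $3$, and the green edges fill its inner faces. This filled orientation determines $L$, hence $s_n\leq e_{n+8}$.
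\end{proof}

\section{Correspondence with walks in the quadrant}\label{sec:walks}

\subsection{The KMSW bijection}
The steps of a \emph{tandem walk} in $\mathbb{Z}^2$ are the \emph{SE step} $(1,-1)$ and the \emph{face-steps} $(-i,j)$ with $i,j\geq 0$.

\begin{thm}[{\cite[Sec.~2.1--2.2, Thm.~2]{KMSW}}]\label{thm:kmsw}
Plane bipolar orientations with $n+1$ edges, whose left and right boundaries have lengths $d+1$ and $d'+1$, are in bijection with tandem walks of $n$ steps from $(0,d)$ to $(d',0)$ that stay in $\mathbb{N}^2$. Inner faces correspond to face-steps, a face of type $(i,j)$ giving a step $(-i,j)$. The ordinate at which this step starts is the length of the leftmost directed path from the top of the face to $N$.
\end{thm}

The last sentence is part of the definition of the walk in~\cite{KMSW}, where the ordinate is the distance to $N$ in the tree of leftmost outgoing edges. By Euler's relation, the number of SE steps equals the number of non-pole vertices.

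\subsection{Specialization to the two models}
An orientation is bipartite exactly when all its face-steps $(-i,j)$ have $i+j$ even. From now on, a \emph{walk} is a tandem walk with this property. In a bipartite orientation, the top of a face is white exactly when its face-step starts at an even ordinate.

Accordingly, we give a face-step $(-i,j)$ the weight $\ww(i,j)$ if it starts at an even ordinate, and $\wb(i,j)$ otherwise. The weight of a walk is the product of the weights of its face-steps. Its \emph{size} is its number of steps in the polyhedral model, and its number of SE steps in the Schnyder model. We set $d=0$ in the first model and $d=2$ in the second, and call \emph{excursion} a walk in $\mathbb{N}^2$ from $(0,d)$ to the $x$-axis. Theorem~\ref{thm:kmsw} then gives:

\begin{prop}\label{prop:excursions}
In both models, $e_n$ is the total weight of the excursions of size $n$.
\end{prop}

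\section{Enumerative results}\label{sec:enum}

Throughout this section, $\mu=9/2$ in the polyhedral model and $\mu=16/3$ in the Schnyder model.

\subsection{Exact enumeration of unconstrained walks}
The \emph{level} of a point $(x,y)$ is $(y-x)/2$. An SE step lowers it by $1$, and a face-step $(-i,j)$ raises it by $k=(i+j)/2$. The \emph{profile} of a walk is the sequence of its level increments. Let $a_k=k$ in the polyhedral model. In the Schnyder model, let $a_0=a_1=0$ and $a_k=2^{k-2}$ for $k\geq2$. The series $A(z)=\sum_{k\geq 0}2a_kz^k$ equals $2z/(1-z)^2$ and $2z^2/(1-2z)$, respectively.

\begin{lem}\label{lem:profile}
The walks with a given starting point and a given profile have total weight $\prod 2a_k$, the product being over the increments $k\geq 0$ of the profile. If there is at least one such increment, the walks that end at an odd ordinate carry exactly half of this weight.
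\end{lem}
\begin{proof}
Fix $k\geq 0$, and sum $\ww(2k-j,j)$ over the integers $j\in[0,2k]$ of a prescribed parity. In the polyhedral model, $k$ of these integers are positive. In the Schnyder model, $r=\lfloor j/2\rfloor$ takes each value in $\{1,\ldots,k-1\}$ once, and $\ell=k-r$, so the sum is $\sum_{r=1}^{k-1}\binom{k-2}{r-1}$. In both cases we find $a_k$. By~\eqref{eq:sym}, the same holds for $\wb$.

So, from any point, the face-steps of increment $k$ have total weight $a_k$ for each parity of the ordinate reached. Multiplying over the steps gives the first claim. The second follows by considering the last face-step, after which the ordinate changes by a fixed amount.
\end{proof}

For $m\geq1$, an \emph{$m$-bridge} is a walk of size $3m$ with $m$ face-steps that starts at the origin and ends on the diagonal $\{x=y\}$. It need not stay in the quadrant. Let $b_m$ be the total weight of the $m$-bridges.

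\begin{prop}\label{prop:bridges}
In the polyhedral model and in the Schnyder model respectively,
\[
b_m=2^m\binom{3m}{m}\binom{3m-1}{m}\qquad\text{and}\qquad b_m=4^m\binom{4m}{m}\binom{2m-1}{m}.
\]
In both cases $b_m=\Theta(\mu^{3m}/m)$.
\end{prop}
\begin{proof}
An $m$-bridge has $q$ SE steps, with $q=2m$ in the first model and $q=3m$ in the second. The increments of its face-steps add up to $q$. Lemma~\ref{lem:profile} thus gives $b_m=\binom{q+m}{m}[z^q]A(z)^m$, and the formulas follow from the binomial theorem. The estimate follows from Stirling's formula, since
\[
2\cdot\Big(\frac{27}{4}\Big)^2=\Big(\frac92\Big)^3\qquad\text{and}\qquad 4\cdot\frac{256}{27}\cdot 4=\Big(\frac{16}{3}\Big)^3.\qedhere
\]
\end{proof}

\subsection{Asymptotic enumeration}

\begin{prop}[upper bounds]\label{prop:upper}
In both models, $e_n\leq\frac43\mu^n$.
\end{prop}
\begin{proof}
An excursion starts at a nonnegative level and ends at a nonpositive one. If $K$ is the sum of its profile, then $z^K\geq 1$ for $0<z<1$. We multiply the weight of each excursion by $z^K$, and enlarge the sum to all walks of size $n$ from $(0,d)$, using Lemma~\ref{lem:profile}. In the polyhedral model, with $z=1/3$ and $A(z)=3/2$, we get
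\[
e_n\leq\big(z^{-1}+A(z)\big)^n=(9/2)^n.
\]
In the Schnyder model, the $n$ SE steps separate $n+1$ possibly empty runs of face-steps. With $z=1/4$ and $A(z)=1/4$, we get
\[
e_n\leq z^{-n}\big(1-A(z)\big)^{-n-1}=\tfrac43\,(16/3)^n.\qedhere
\]
\end{proof}

\begin{thm}[growth rates]\label{thm:main}
As $n\to\infty$, we have $p_n^{1/n}\to 9/2$ and $s_n^{1/n}\to 16/3$.
\end{thm}
\begin{proof}
By Propositions~\ref{prop:poly}, \ref{prop:schnyder} and~\ref{prop:upper}, it suffices to show that $\liminf e_n^{1/n}\geq\mu$ in both models. Fix $m\geq1$.

\smallskip
\emph{From bridges to loops.} Only SE steps increase $x$ or decrease $y$, so an $m$-bridge ends at a point $(h,h)$ with $|h|\leq 3m$. By Lemma~\ref{lem:profile}, the bridges with $h$ odd have total weight $b_m/2$, and there are at most $4m$ odd values of $h$. Hence we can fix an odd $h$ such that the set $\mathcal{B}$ of $m$-bridges ending at $(h,h)$ has total weight at least $b_m/(8m)$.

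Consider the reflection
\[
\sigma(x,y)=(h-y,\,h-x),
\]
which exchanges $(0,0)$ and $(h,h)$. It maps SE steps to SE steps, and a step $(-i,j)$ to a step $(-j,i)$. The points of a bridge satisfy $x\equiv y \pmod 2$ and $h$ is odd, so $\sigma$ changes the parity of their ordinates. By~\eqref{eq:sym}, it therefore maps each $\pi\in\mathcal{B}$ to a walk from $(h,h)$ to $(0,0)$ with the same size and the same weight.

Call \emph{loop} a walk made of $\pi$ followed by $\sigma(\pi')$, with $\pi,\pi'\in\mathcal{B}$. The loops have size $6m$, all have the same number of steps, and their total weight is at least $(b_m/(8m))^2$. A loop is closed and has at most $6m$ SE steps, so it stays in $[-6m,6m]^2$. When translated to start at $(6m,6m)$, it stays in the quadrant, and it keeps its weight because $6m$ is even.

\smallskip
\emph{From loops to excursions.} For $n\geq 12m+4$, write
\[
n=12m+2+j+6m\nu,\qquad 2\leq j<6m+2,\quad \nu\geq0,
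\]
and let $i\in\{1,2\}$ have the parity of $j$. Starting from $(0,d)$, take in turn:
\begin{enumerate}
\item $d$ SE steps, the face-step $(-d,12m)$, and $6m$ SE steps, which lead to $(6m,6m)$;
\item any sequence of $\nu$ loops;
\item the face-step $(-i,j)$ and $6m+j$ SE steps, which lead to the $x$-axis.
\end{enumerate}
In both models, the first and third parts stay in the quadrant, their sizes add up to $12m+2+j$, and their weights are $\ww(d,12m)=1$ and $\ww(i,j)=1$. We thus get an excursion of size $n$, and distinct sequences of loops give distinct excursions. By Proposition~\ref{prop:excursions},
\begin{equation}\label{eq:lower}
e_n\geq\Big(\frac{b_m}{8m}\Big)^{2\nu}.
\end{equation}
As $n\to\infty$ we have $\nu/n\to 1/(6m)$, so $\liminf e_n^{1/n}\geq (b_m/(8m))^{1/(3m)}$. By Proposition~\ref{prop:bridges}, the right-hand side tends to $\mu$ as $m\to\infty$.
\end{proof}

\begin{rk}
Taking $m=\lfloor\sqrt{n\log n}\rfloor$ in~\eqref{eq:lower} shows that $\log p_n$ and $\log s_n$ are both $n\log\mu+O(\sqrt{n\log n})$, with the respective values of $\mu$. The argument does not give the polynomial corrections conjectured in~\cite{FNS}. \dotfill
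\end{rk}

\end{document}
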